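\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\begin{document}

\centerline{\Large\bf STRONG APPROXIMATION OF RANDOM WALKS}
\smallskip
\centerline{\Large\bf BY BROWNIAN MOTION ON TREES AND GRAPHS}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}\newline
A random walk on a graph is compared with the Brownian motion that runs along the edges of the same graph. On every weighted tree of polynomial growth the two can be kept within distance $O(\log n)$ up to time $n$. Thus the Koml\'os--Major--Tusn\'ady rate holds on all such trees, without any regularity assumption. For general graphs of polynomial growth we show that the best exponent of approximation is $1/10$, in place of the Skorokhod exponent $1/4$. On the Sierpi\'nski graph it is $\log 2/(5\log 5)$.

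\section{Introduction}

Let $G$ be a connected, locally finite simple graph with a root $o$ and positive conductances $\pi(x,y)=\pi(y,x)$ on its edges. Put
$$
\pi(x)=\sum_y\pi(x,y),\qquad P(x,y)=\frac{\pi(x,y)}{\pi(x)}.
$$
The random walk $S_n$, $n=0,1,\ldots$, on $G$ is the Markov chain with transition probabilities $P$, started at $o$. We regard each edge as a segment of length one, write $d$ for the resulting distance, and put $|x|=d(o,x)$. The graph has polynomial growth if, for some $K$ and $D$,
\begin{equation}
V(r):=\frac1{\pi(o)}\sum_{|x|\le r}\pi(x)\le Kr^D,\qquad r\ge1.
\label{growth}
\end{equation}

The Brownian motion $B(t)$, $t\ge0$, on $G$ starts at $o$ and is a standard Brownian motion inside the edges. At a vertex $x$ it behaves as Walsh's process \cite{WAL}: each excursion is put on the edge $xy$ with probability $P(x,y)$. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $B$ is at a vertex other than $B(\tau_k)$. Then $B(\tau_k)$ is a random walk on $G$. The differences $\tau_{k+1}-\tau_k$ are i.i.d.\ and independent of this walk. Their Laplace transform is $1/\cosh\sqrt{2\lambda}$, so they have mean $1$, variance $2/3$ and an exponential moment.

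A spider consists of $N$ half lines joined at $o$, with conductance $p_j$ on each edge of the $j$-th one. Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz proved the following in \cite{CCFR16}, and extended it to local and occupation times in \cite{CCFR19}.

\begin{thm}
On a spider, $S$ and $B$ can be coupled so that
$$
d(S_n,B(n))=O(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4})\quad a.s.
$$
\end{thm}

Their coupling is the Skorokhod embedding $S_k=B(\tau_k)$, and the exponent $1/4$ comes from the time lag $\tau_n-n$, which is of order $n^{1/2}$. The same exponent appears for Bessel-like walks (Cs\'aki et al.\ \cite{CFR}) and for general diffusions on the line (Ankirchner et al.\ \cite{AKU}). For sums of independent variables, Koml\'os, Major and Tusn\'ady \cite{KMT} obtained much more. We use their result in the following form.

\begin{thm}
Two i.i.d.\ sequences with the same mean and variance, both having a moment generating function near zero, can be coupled so that their partial sums satisfy
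$$
\bp\Big(\max_{k\le n}|\Sigma_k-\Sigma_k'|>x\Big)\le Cn^Ce^{-cx},\qquad n\ge1,\ x\ge0.
$$
\end{thm}

A walk on a general tree or graph is not a sum of independent variables, and it need not have a scaling limit. For weak invariance principles on trees we refer to Athreya et al.\ \cite{ALW}, and for the comb to Cs\'aki et al.\ \cite{CCFR09}. The strong coupling of Berestycki et al.\ \cite{BHJ} concerns a different object, a Euclidean walk indexed by a tree. We know of no earlier rate better than the Skorokhod rate that is valid for all trees, or all graphs, of polynomial growth.

This paper determines the best rate in both classes. In Section 2 we show that it is $\log n$ for trees. In Section 3 we show that cycles can force a polynomial error, and that the best exponent is then $1/10$.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $I\{\cdot\}$ is an indicator. Couplings with a common marginal are joined by making them conditionally independent given that marginal.

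\section{Trees}

\begin{thm}
Let $G$ be a tree satisfying {\rm(\ref{growth})}. Then $S$ and $B$ can be defined on one probability space so that, for all $n\ge1$ and $x\ge0$,
$$
\bp\Big(\max_{k\le n}d(S_k,B(k))>C\log n+x\Big)\le Ce^{-cx},
$$
where $c$ and $C$ depend only on $K$ and $D$. In particular, $d(S_n,B(n))=O(\log n)$ a.s.
\end{thm}

No bound on the degrees and no lower bound on the conductances is needed. The theorem covers simple random walk on every subtree of $\mathbb Z^d$, such as a comb or a uniform spanning tree. It also covers birth and death chains with polynomially bounded conductances, and all spiders with the same constants.

Since $B$ is essentially a random walk run with an independent clock, we have to remove the fluctuations of this clock without moving the path. We do so by inserting and deleting \emph{backtracks}, that is, pairs of steps $x,y,x$. Section 2.1 shows how to do this consistently with the law of the walk. Section 2.2 estimates the weights that arise. In Section 2.3 each fluctuation of the clock is passed on to longer and longer pieces of the path, at a bounded cost for each dyadic scale.

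\subsection{Growing paths}

The weight $w(\eta)$ of a finite path $\eta$ is the product of its transition probabilities. Its \emph{size} is half the number of its steps. A \emph{chain} at $v$ is a sequence $\gamma=(\gamma_0,\gamma_1,\ldots)$ of loops from $v$ to $v$, where $\gamma_0$ has no steps and $\gamma_{m+1}$ is obtained from $\gamma_m$ by inserting one backtrack. The chains at $v$ form a compact space. Let
$$
w_v=\sum_\eta w(\eta)\delta_\eta ,
$$
the sum being over the loops at $v$ that do not visit the parent of $v$.

\begin{lemma}
For each $v$ there is a random pair $(\theta,\gamma)$, with $\theta\in[0,1]$ and $\gamma$ a chain at $v$, such that
\begin{equation}
w_v=\be\sum_{m\ge0}\theta^m\delta_{\gamma_m}.
\label{mix}
\end{equation}
\end{lemma}

Loops on a tree encode multitype Galton--Watson trees. Lemma 2.1 is therefore related to the growth procedures of Luczak and Winkler \cite{LW} and Fleurat \cite{Fl} for trees conditioned on their size. Such procedures do not always exist (Janson \cite{Ja}). Here the growth is allowed to depend on the spectral variable $\theta$.

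\medskip\noindent{\bf Proof.} By compactness it is enough to prove (\ref{mix}) with $w_v$ restricted to loops that stay within distance $R$ of $v$. We use induction on $R$, taking $\theta=0$ for $R=0$.

Multiply measures on loops at $v$ by concatenation. Then $w_v=\delta_{\gamma_0}+f+f^2+\cdots$, where $f$ is the part of $w_v$ carried by single excursions. The induction hypothesis, applied to the children of $v$, shows that $f$ is a positive mixture of the measures
$$
\chi(\theta,\gamma)=\sum_{m\ge1}\theta^{m-1}\delta_{\gamma_m},\qquad \theta\ge0.
$$
We show that the same is true of $f+f^2+\cdots$.

Let $\chi=\chi(\theta,\gamma)$ and $\chi'=\chi(\theta',\gamma')$ with $\theta<\theta'$. Take $M\ge1$ with $\bp(M\ge m)=(\theta/\theta')^{m-1}$. Define a random chain by $\gamma''_m=\gamma_m$ for $m\le M$ and $\gamma''_m=\gamma_M\gamma'_{m-M}$ for $m>M$. Summing over the values of $M$ gives
\begin{equation}
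\be\,\chi(\theta',\gamma'')=\chi+(\theta'-\theta)\chi\chi'.
\label{prod}
\end{equation}
Concatenation in the other order gives the same formula with $\chi'\chi$.

Now discard all loops of size greater than $N$. In the resulting finite dimensional algebra, let $\mathcal C$ be the convex cone generated by all $\chi(\theta,\gamma)$ and by the point masses at loops of size $N$. Normalized to mass one, these generators form a compact set, so $\mathcal C$ is closed.

Write $g\in\mathcal C$ as a finite sum $\sum a_i\chi_i$ with $a_i>0$, plus terms of size $N$. The latter do not contribute to $g^2$. The tangent cone of $\mathcal C$ at $g$ is closed and convex, and it contains $\mathcal C$ and every $-\chi_i$. By (\ref{prod}) it contains $\chi_i\chi_k$ whenever $\theta_i\ne\theta_k$. It also does so when $\theta_i=\theta_k$, as we see by increasing the parameter of the second factor slightly and passing to the limit. Hence it contains $g^2$.

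By Nagumo's theorem \cite{Na}, a closed convex set is forward invariant under a locally Lipschitz vector field that lies in its tangent cone at every point. The function $g_s=\sum_{k\ge1}s^{k-1}f^k$ solves $g_s'=g_s^2$ with $g_0=f$. Therefore $g_1\in\mathcal C$.

We have obtained measures $\nu_N$ such that $\int\chi\,d\nu_N$ agrees with $w_v$ on loops of sizes $1,\ldots,N-1$. In particular $\int\theta^{m-1}d\nu_N\le1$ for $1\le m<N$. So a subsequence converges, with all moments, to a measure $\nu$ for which the agreement holds at all positive sizes. The mass of $w_v$ at size $m$ is a $2m$-step return probability of a killed reversible walk. It thus equals $\int\theta^m\varsigma(d\theta)$ for a probability measure $\varsigma$ on $[0,1]$. Comparing moments, the $\theta$-marginal of $\nu$ is $\theta\varsigma(d\theta)$. Dividing $\nu$ by $\theta$, and putting mass $\varsigma\{0\}$ on $\theta=0$ with an arbitrary chain, we get (\ref{mix}). \quad$\Box$

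\medskip
We pass from loops to arbitrary paths. Call $t\ge1$ a \emph{record} of $\eta$ if $|\eta_t|<|\eta_s|$ for all $s<t$. The steps that end at records, together with the corresponding steps of the reversed path, form the \emph{skeleton} of $\eta$. This is a path that first moves towards $o$ and then away from $o$. A path with an even number of steps is obtained in exactly one way from a skeleton $v_0,\ldots,v_{2e}$ by inserting at each $v_i$ a loop that avoids the parent of $v_i$.

Given the skeleton, take independent pairs $(\theta_i,\gamma^i)$ from Lemma 2.1 for the vertices $v_i$, and put
$$
h(j)=\sum_{n_0+\cdots+n_{2e}=j-e}\ \prod_i\theta_i^{n_i}.
$$
This sequence is log-concave, being a convolution of geometric sequences.

The laws proportional to $\prod\theta_i^{n_i}$ on the sets $\{\sum n_i=m\}$, $m=0,1,\ldots$, can be coupled so that $(n_i)$ increases with $m$ (cf.\ Efron \cite{Ef}). Indeed, consider two independent log-concave variables conditioned on their sum. Each increases with the sum in likelihood ratio order, so the quantile coupling makes both increase. Induction on the number of variables gives the general case. If all $\theta_i$ vanish, we use any increasing sequence.

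A \emph{label} $\zeta$ consists of a skeleton, the pairs $(\theta_i,\gamma^i)$, and this increasing sequence of vectors. For $j\ge e$ let $\eta_\zeta(j)$ be the path obtained by inserting the loops $\gamma^i_{n_i}$, where $(n_i)$ is the vector with sum $j-e$. It has size $j$, and
\begin{equation}
\eta_\zeta(j+1)\ \hbox{is obtained from}\ \eta_\zeta(j)\ \hbox{by inserting one backtrack.}
\label{insert}
\end{equation}
Let $\sigma_x$ be the $\sigma$-finite measure on labels that gives each skeleton starting at $x$ its weight $w$ and chooses the remaining data as above. By (\ref{mix}), for every $j$,
\begin{equation}
\bp_{x,j}(d\zeta):=h_\zeta(j)\,\sigma_x(d\zeta)
\label{label}
\end{equation}
is a probability measure, under which $\eta_\zeta(j)$ has the law of the first $2j$ steps of the walk from $x$. The point is that $\sigma_x$ does not depend on $j$.

\subsection{Regularity of the weights}

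For a nonnegative function $F$ of a path of $m$ steps, define the kernel
$$
[F]_m(x,y)=\be_x(F;\,S_m=y).
$$
We use the same notation for events and, through (\ref{label}), for functions of the label. Norms of kernels are operator norms on $\ell^2(\pi)$. They are monotone in nonnegative entries, $\|P\|\le1$, and reversing the paths gives the adjoint. The constants in this subsection do not depend on $G$.

\begin{lemma}
Divide a path of $m$ steps into blocks of $u$ steps, and let $Y$ be the number of complete blocks that contain a record. For every $\delta>0$,
$$
\|[Y\ge\delta m/u]_m\|\le Ce^{-cm/u},
$$
where $c$ and $C$ depend only on $\delta$.
\end{lemma}

\noindent{\bf Proof.} We may assume that $m=Mu$. We split paths at their minimum, as in fluctuation theory. Let $Q_i$ be the kernel of the paths of $i$ blocks whose last block contains a record. A path counted by $Q_iQ_k^*$ is closest to $o$ only at times in $((i-1)u,(i+1)u)$. So each path is counted for at most two values of $i$. For $Q=\sum_{i\ge1}z^iQ_i$ with $0<z<1$, this gives $QQ^*\le2\sum_{i}z^iP^{iu}$ entrywise. Hence $\|Q\|^2\le2/(1-z)$.

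Put $\beta=((1-z)/8)^{1/2}$. Expand $(1+\beta)^Y$ as a sum over sets of blocks containing records, and cut the path at the ends of these blocks. We obtain, entrywise,
$$
z^M[(1+\beta)^Y]_m\le\sum_{k\ge0}(\beta Q)^k\sum_{i\ge0}z^iP^{iu}.
$$
The right side has norm at most $2/(1-z)$. It remains to choose $z$ so close to $1$ that $z(1+\beta)^\delta>1$. \quad$\Box$

\medskip
For $\ell=2,4,8,\ldots$ define the \emph{roughness} of a label by
$$
r_\ell(\zeta)=\min\Big\{1,\ \frac1\ell+\max_{\ell-1\le j<2\ell}\Big|\log\frac{h_\zeta(j+1)}{h_\zeta(j)}\Big|\Big\},
$$
with $r_\ell(\zeta)=1$ if one of these values of $h_\zeta$ is zero.

\begin{lemma}
For $\ell-1\le j\le2\ell$ we have $\|[\exp(c\ell r_\ell)]_{2j}\|\le C$.
\end{lemma}

\noindent{\bf Proof.} It suffices to prove that
\begin{equation}
\|[r_\ell>3\lambda]_{2j}\|\le Ce^{-c\lambda\ell},\qquad C_0/\ell\le\lambda\le1/4,
\label{tail}
\end{equation}
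with a large constant $C_0$. For $z\max\theta_i<1$ put
$$
m(z)=\sum_{i=0}^{2e}\frac1{1-z\theta_i}.
$$
If the $n_i$ are independent geometric variables with ratios $z\theta_i$, then $e+\sum n_i$ has law proportional to $z^kh(k)$ and mean at most $m(z)$. A mode of a unimodal law on the nonnegative integers is at most twice its mean. Thus
\begin{equation}
h(k+1)\le h(k)/z\qquad\hbox{for } k\ge2m(z).
\label{mode}
\end{equation}
Let $z_0=1/(1+\lambda)$. We distinguish three cases.

\smallskip
(a) \emph{$m(z_0)\le\ell/32$ and $\max\theta_i\ge1-\lambda$.} Here $2e+1\le\ell/32$, and $h(k+1)\ge h(k)\max\theta_i$. Together with (\ref{mode}), this puts all the ratios in the definition of $r_\ell$ in $[1-\lambda,1+\lambda]$. So $r_\ell\le3\lambda$.

\smallskip
(b) \emph{$m(z_0)\le\ell/32$ and $\max\theta_i<1-\lambda$.} For $z=1+\lambda/2$ we have $1-z\theta_i\ge(1-z_0\theta_i)/4$, so $m(z)\le\ell/8$. By (\ref{mode}), $h(j)\le z^{-\ell/2}h(j-\ell/2)$. By (\ref{label}), the kernel of this case is entrywise at most $z^{-\ell/2}P^{2j-\ell}$, as required.

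\smallskip
(c) \emph{$m(z_0)>\ell/32$.} Let $u=\lceil1/\lambda\rceil\le\ell/4$ and
$$
U=\sum_i\min(n_i+1,u),
$$
where the $n_i$ are the sizes of the loops of the path. We claim that, given the skeleton and the $\theta_i$, the mean of $U$ under $\bp_{x,j}$ is at least $c\ell$. This is clear if $2e+1\ge\ell/32$.

Otherwise choose $z<z_0$ with $m(z)=\ell/32$, and let the $n_i$ be independent and geometric with ratios $z\theta_i$. Biasing $n_i$ by $n_i+1$ gives the sum of two independent copies of $n_i$. Hence
$$
\be(n_i+1;\,n_i<u)\ge(1-z_0^{u/2})^2\,\be(n_i+1)\ge c\,\be(n_i+1).
$$
By Markov's inequality, $\sum_{k\ne i}n_k\le\ell/4$ with probability at least $7/8$. Summing over $i$ we get $\be(U;\sum n_i\le\ell/2)\ge c\ell$. The conditional mean of $U$ given $\sum n_i$ is increasing and does not depend on $z$. Since $j-e\ge\ell/2$, the claim follows.

As $U\le5\ell$, the event $U\ge c\ell/2$ has conditional probability bounded below. So the kernel of case (c) is entrywise at most $C[U\ge c\ell/2]_{2j}$. Every loop except the first and the last begins at a record of the path or of its reversal. Counting the times that follow a record by less than $u$, we find
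$$
U\le2u(Y+Y^*+3),
$$
where $Y$ is as in Lemma 2.2 and $Y^*$ is the same count for the reversed path. For large $C_0$, the event $U\ge c\ell/2$ thus implies $\max(Y,Y^*)\ge c'\ell/u$. Lemma 2.2 now gives (\ref{tail}). \quad$\Box$

\medskip
For a path $\eta$ from $x$ of size $j\in[\ell-1,2\ell]$ put
$$
\rho_\ell(\eta)=\ell\,\be_{x,j}(r_\ell\mid\eta_\zeta(j)=\eta).
$$
By Jensen's inequality, $\|[e^{c\rho_\ell}]_{2j}\|\le C$. Let $W_1,\ldots,W_k$ be disjoint time intervals in $[0,R]$, where $W_i$ has even length between $2\ell_i-2$ and $4\ell_i$. Apply the product of the corresponding kernels, and of the intervening powers of $P$, to the indicator of $\{|x|\le R\}$. Evaluating at $o$ gives
\begin{equation}
\be\exp\Big(c\sum_{i=1}^k\rho_{\ell_i}(S|_{W_i})\Big)\le C^k\,V(R)^{1/2}.
\label{disjoint}
\end{equation}
The volume appears here only once, whatever $k$ is. This is what will give a single logarithm.

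\subsection{Removing the clock}

\begin{propo}
Let $\kappa_1,\kappa_2,\ldots$ be i.i.d., uniform on $\{1,2,3\}$ and independent of a copy $S'$ of $S$. Put $N_t=\kappa_1+\cdots+\kappa_t$. Under the conditions of Theorem {\rm2.1} there is a coupling such that
\begin{equation}
\be\exp\big(c\,d(S_{4u},S'_{2N_u})\big)\le Cu^C,\qquad u=1,2,\ldots
\label{clock}
\end{equation}
\end{propo}

\noindent{\bf Proof.} It is enough to treat $u\le n$ with constants independent of $n$, since we can then take a weak limit of the couplings. Fix $n$, and fix $J\ge1$ with $2^J\ge n$.

A \emph{state} is a pair $(\kappa,\omega)$, where $\kappa\in\{1,2,3\}^n$ and $\omega$ is an infinite path from $o$. Its position at time $u$ is $X_u=\omega(2N_u)$. Let $\mu_s$ be the law under which $\omega$ is the random walk and, independently, the $\kappa_t$ are i.i.d., equal to $2$ with probability $e^{-2s}$ and otherwise equally likely to be $1$ or $3$. We have to couple $\mu_0$ and $\mu_{s_0}$, where $s_0=\frac12\log3<1$. For bounded $F$,
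\begin{equation}
\frac d{ds}\mu_s(F)=\sum_{t=1}^n\mu_s\big(I\{\kappa_t=2\}\,\Delta^{(t)}F\big),
\label{deriv}
\end{equation}
where $\Delta^{(t)}$ is the centered second difference in $\kappa_t$. We shall construct a Markov jump process of states that has marginals $\mu_s$ and changes each $X_u$ only rarely.

\medskip\noindent{\bf Step 1: windows.} Fix $t$, and fix $\kappa$ with $\kappa_t=2$. Starting at time $2N_{t-1}$, cut $3J$ consecutive windows out of $\omega$, with sizes $\bj=(j_1,\ldots,j_{3J})$. They form $J$ groups of three. Put $\ell_\alpha=2^g$ for the windows $\alpha$ of group $g$, and define the integer boxes
$$
\cB=\prod_\alpha[\ell_\alpha,2\ell_\alpha-1],\qquad \bar\cB=\prod_\alpha[\ell_\alpha-1,2\ell_\alpha].
$$
Note that $|\bar\cB|\le C|\cB|$.

Let $\bz$ consist of the path before the windows, a label $\zeta_\alpha$ for each window, and the path after the windows. Each of these starts where the previous one ends. Let $\sigma(d\bz)$ be the measure that uses the law of the walk for the two paths and the measures $\sigma_x$ for the labels. Put $H(\bj)=\prod_\alpha h_{\zeta_\alpha}(j_\alpha)$. By (\ref{label}), $\bp_\bj=H(\bj)\sigma$ is a probability measure for each $\bj$. Under it, the path $\omega(\bz,\bj)$ with windows $\eta_{\zeta_\alpha}(j_\alpha)$ is the random walk.

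Write $F(\bj)$ for $F(\kappa,\omega(\bz,\bj))$, and let $a(\bj)=H(\bj)I\{\bj\in\cB\}/|\cB|$. Then
\begin{equation}
\be\,\Delta^{(t)}F(\kappa,S)=\int\sigma(d\bz)\sum_\bj a(\bj)\,\Delta^{(t)}F(\bj).
\label{average}
\end{equation}

In group $g$ choose the first window of least roughness $r_{2^g}$, and call this least value $r^{(g)}$. Retain the chosen window if $r^{(g)}<1$. Let $\alpha_1<\cdots<\alpha_q$ be the retained windows. They depend on $\bz$ but not on $\bj$. We also set $r^{(0)}=1$ and $r^{(J+1)}=0$.

\medskip\noindent{\bf Step 2: jumps.} Let $T_0$ decrease $\kappa_t$ by one. For $1\le k\le q$ let $T_k$ increase $j_{\alpha_k}$ by one, and let $T_{q+1}$ be the identity. With $\Delta_k=T_k+T_k^{-1}-2$ we have
$$
\Delta^{(t)}=\sum_{k=0}^q(\Delta_k-\Delta_{k+1}),\qquad
\Delta_k-\Delta_{k+1}=(T_k-T_{k+1})(1-T_k^{-1}T_{k+1}^{-1}).
$$
The term $k=0$ contributes to the inner sum of (\ref{average})
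\begin{equation}
\sum_{\pm}\sum_\bj a(\bj)\big(T_0^{\pm1}F-T_1^{\pm1}F\big)(\bj).
\label{flux0}
\end{equation}
After summation by parts, a term with $k\ge1$ contributes
\begin{equation}
\sum_\bj\big(a(\bj)-a(T_kT_{k+1}\bj)\big)\big(F(T_k\bj)-F(T_{k+1}\bj)\big).
\label{flux1}
\end{equation}
All size vectors in nonzero terms belong to $\bar\cB$. The corresponding paths exist, because only retained windows are shifted.

Each summand is a nonnegative mass times a difference $F(\hbox{target})-F(\hbox{source})$, and the source always has the clock $\kappa$. We call such a pair of states a \emph{jump}. Its \emph{level} is the group of $\alpha_{k+1}$, or $J+1$ if $k=q$.

By (\ref{insert}), each of $T_0,\ldots,T_q$ delays the later positions by two steps of the path, and moves no position by more than $2$. Hence a jump moves each $X_u$ by at most $4$. It does not change $X_u$ for $u<t$. If its level is $g\le J$, the two delays cancel after group $g$, and the first $g$ groups take at most $24\cdot2^g$ steps. Therefore
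\begin{equation}
\hbox{a jump of level $g$ can change $X_u$ only if}\quad 0\le u-t\le13\cdot2^g.
\label{range}
\end{equation}
This also holds for $g=J+1$, as $2^J\ge n$.

\medskip\noindent{\bf Step 3: rates.} For given $\bz$, at most two jumps of level $g$ have a source with given sizes $\bi\in\bar\cB$. We claim that their mass is at most
\begin{equation}
\frac{C\,H(\bi)}{|\cB|}\big(r^{(g-1)}+r^{(g)}+b_g(\bi)\big).
\label{mass}
\end{equation}
Here $b_g(\bi)$ is the indicator that some coordinate of $\bi$ in group $g-1$ or $g$ is within $1$ of an end of its range.

A unit shift of a retained window within $\bar\cB$ multiplies $H$ by a factor between $e^{-r}$ and $e^r$, where $r<1$ is its roughness. So the mass is always at most $CH(\bi)/|\cB|$. This proves (\ref{mass}) when $r^{(g-1)}=1$, which includes the case $k=0$. If $r^{(g-1)}<1$, the jump comes from (\ref{flux1}) and $\alpha_k$ lies in group $g-1$. If both $\bj$ and $T_kT_{k+1}\bj$ are in $\cB$, the difference of their weights is at most $C(r^{(g-1)}+r^{(g)})H(\bi)/|\cB|$. If only one of them is in $\cB$, then $b_g(\bi)=1$. This proves the claim.

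Now integrate over $\bz$. The jumps of level $g$ form a finite measure on pairs of states. By (\ref{mass}), the distribution of the source path has a density $q_{t,g}$ with respect to the law of the walk, and
\begin{equation}
q_{t,g}(\omega)\le C2^{-g}+\frac C{|\bar\cB|}\sum_{\bi\in\bar\cB}
\be_\bi\big(r^{(g-1)}+r^{(g)}\mid\omega\big).
\label{density}
\end{equation}
Disintegrate this measure over the source, and sum over $g$ and over the $t$ with $\kappa_t=2$. We obtain a bounded jump kernel on states, with generator $\mathcal G$, say. Since $\kappa$ and $\omega$ are independent under $\mu_s$, formulas (\ref{deriv})--(\ref{flux1}) say that
$$
\frac d{ds}\mu_s(F)=\mu_s(\mathcal GF).
$$
A bounded generator has a unique solution to its forward equation. So the jump process started from $\mu_0$ has law $\mu_s$ at time $s$. Its states at times $0$ and $s_0$ are our coupling.

\medskip\noindent{\bf Step 4: the number of jumps.} Let $R_u$ be the rate of the jumps that change $X_u$. Fix $\kappa$. For given $t$ and $\bi$, the middle window of group $g$ has at least $2^g$ steps. So one of the other two, say $W$, is at distance at least $2^{g-1}$ from $2N_u$. As $r^{(g)}$ is a minimum over the group,
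$$
\be_\bi(r^{(g)}\mid\omega)\le2^{-g}\rho_{2^g}(\omega|_W).
$$
By (\ref{range}), $r^{(g)}$ enters $R_u$ for at most $C\min(u,2^g)$ values of $t$. Since $\rho_\ell\ge1$, it follows from (\ref{density}) that
$$
R_u\le C+C\sum_{g=1}^J\beta_g\mathop{\rm Av}_W\rho_{2^g}(\omega|_W),\qquad\beta_g=\min(1,u2^{-g}).
$$
The $g$-th average is over a family of intervals that does not depend on $\omega$, each contained in
$$
\{m:\ 2^{g-1}\le|m-2N_u|\le C2^g\}.
$$

To bound an exponential moment of $R_u$ we may, by Jensen's inequality, fix one interval for each $g$. The scales with $2^g\le u$ split into a bounded number of residue classes, in each of which the intervals are disjoint subsets of $[0,Cu]$. By (\ref{disjoint}) and (\ref{growth}), each class has exponential moment at most $Cu^C$. For the scales with $2^g>u$ we have $\sum\beta_g\le2$. H\"older's inequality and (\ref{disjoint}) with $k=1$ bound their exponential moment by $\exp(C\sum g\beta_g)\le Cu^C$. One more use of H\"older's inequality gives
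$$
\mu_s(e^{cR_u})\le Cu^C\qquad\hbox{for all }s.
$$

Let $Z$ be the number of jumps that change $X_u$ up to time $s_0$. The variable $\exp(2\beta Z-(e^{2\beta}-1)\int_0^{s_0}R_u\,ds)$ has mean at most $1$. By the inequalities of Cauchy--Schwarz and Jensen, for small $\beta>0$,
$$
(\be e^{\beta Z})^2\le\sup_s\mu_s\big(\exp((e^{2\beta}-1)R_u)\big)\le Cu^C.
$$
The total displacement of $X_u$ is at most $4Z$, and (\ref{clock}) follows. \quad$\Box$

\medskip\noindent{\bf Proof of Theorem 2.1.} We first match $N$ with the Brownian clock $\nu(m)=\max\{k:\tau_k\le m\}$. Let $\Pi$ be a Poisson process of rate $3/2$, with arrival times $\Gamma_k$ and with $\Pi=0$ on the negative half line. The increments of $\tau_{2k}$ and of $\Gamma_{3k}$ have mean $2$ and variance $4/3$. Those of $3N_u$ and of $\Pi(4u)$ have mean $6$ and variance $6$. Apply Theorem 1.2 to both pairs. For $x\ge4$, outside an event of probability at most $Cu^Ce^{-cx}$, we have
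$$
|3N_u-\Pi(4u)|\le x,\qquad\max_{k\le3u+4x}|\tau_{2k}-\Gamma_{3k}|\le x,
$$
and also $\Pi(4u+2x)-\Pi(4u-2x)\le7x$. Then $\tau_{2k}>4u+x$ for $3k>3N_u+8x$, and $\tau_{2k}\le4u-x$ for $0<3k\le3N_u-8x$. Thus $|\nu(m)-2N_u|\le Cx$ whenever $|m-4u|\le4$.

Take $S'$ independent of these clocks, and construct $B$ with $B(\tau_k)=S'_k$. Join $S$ to it by Proposition 2.1. For $u=\lceil m/4\rceil$,
$$
d(S_m,B(m))\le d(S_{4u},S'_{2N_u})+|2N_u-\nu(m)|+5.
$$
Hence $\bp(d(S_m,B(m))>x)\le Cm^Ce^{-cx}$. Summing over $m\le n$ proves the theorem. \quad$\Box$

\medskip\noindent{\bf Remark.} The rate is best possible on every infinite tree whose nonzero transition probabilities are bounded below. With conditional probability at least $c^m$, the next $m$ embedded steps of $B$ follow a geodesic and each takes a time between $1/4$ and $1/2$. For small $\varepsilon$ and $m=[\varepsilon\log n]$, this happens before time $n$ for all large $n$, almost surely. Since $S$ has speed one, $\limsup d(S_n,B(n))/\log n>0$ a.s.\ in every coupling.

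Some growth condition is also needed. On the $3$-regular tree, $|S_n|$ and $|B(n)|$ obey central limit theorems with the same centering and different variances. So even $o(n^{1/2})$ is impossible there.

\section{Graphs with cycles}

\begin{thm}
Let $G$ satisfy {\rm(\ref{growth})} and $\inf_x\pi(x)>0$. For every $\varepsilon>0$, $S$ and $B$ can be coupled so that
$$
d(S_n,B(n))=O(n^{1/10+\varepsilon})\quad a.s.
$$
\end{thm}

\begin{thm}
There is a graph with bounded degrees, unit conductances and polynomial growth on which every coupling satisfies
$$
\limsup_{n\to\infty}n^{-1/10}d(S_n,B(n))>0\quad a.s.
$$
\end{thm}

The two-sided Sierpi\'nski graph consists of two infinite gasket graphs, with unit conductances, joined at their corner $o$.

\begin{thm}
On the two-sided Sierpi\'nski graph, the conclusions of Theorems {\rm3.1} and {\rm3.2} both hold with $1/10$ replaced by $\log2/(5\log5)$.
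\end{thm}

\noindent{\bf Proof of Theorem 3.1.} We let both processes pass through the same sequence of vertices, and reduce the time lag between them to about $n^{1/5}$. Coupling on a coarse grid and filling in with bridges is a known device (cf.\ Alfonsi et al.\ \cite{AJK}). Here the grid is random, and we adjust its times.

Let $\varepsilon$ be small. Fix a smooth function $\varphi\ge0$ that is positive exactly on $(1,2)$, and let $L_k=\lceil10k^{1/4}\rceil$. Let $M_k$ be independent of each other and of $B$, with laws $\phi_k(m)$ proportional to $\varphi(m/L_k)$. With $\Sigma_k=M_1+\cdots+M_k$ put
$$
Y_k=B(\tau_{2\Sigma_k}),\qquad T_k=\tfrac12(\tau_{2\Sigma_k}-\tau_{2\Sigma_{k-1}}),\qquad X_k=M_k+U_k+Z_k.
$$
Here $U_k$ has density $(1-|u|)^2(1+2|u|)$ on $[-1,1]$, $Z_k$ is standard normal, and these variables are independent of everything else. Given $Y=(Y_k)$, the triples $(M_k,T_k,X_k)$ are independent. The law of the $k$-th depends only on $(Y_{k-1},Y_k)$, and its three entries have the same mean.

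\medskip\noindent{\bf Step 1: Fisher information.} Let $\cI_k=\int(f')^2/f$, where $f$ is the conditional density of $M_k+U_k$ given $Y$. We show that
\begin{equation}
\be(\cI_k\mid Y_{k-1})\le Ck^{-1/2+\varepsilon}.
\label{fisher}
\end{equation}
Write $L=L_k$ and $x=Y_{k-1}$. All vertices involved lie within distance $CL^5$ of $o$. Let $|F|\le1$ be supported on this ball. The spectral theorem gives
$$
\psi(m):=P^{2m}F(x)=\int_0^1\theta^m\varsigma(d\theta),
$$
where $\varsigma$ has total variation at most $CL^{5D/2}$. This defines $\psi$ for real $m>0$, and $|\psi^{(p)}(m)|\le C_pL^{5D/2-p}$ for $m\ge L/2$.

Put $h=\lceil L^{1-\varepsilon}\rceil$ and take $p>3+5D/(2\varepsilon)$. At an integer $m\ge L/2$, the Taylor polynomial of degree $p-1$ approximates $\psi$ on $[m,m+ph]$ with bounded error. Since $|\psi|\le1$ at integers, this polynomial is bounded at $m,m+h,\ldots,m+(p-1)h$. By interpolation, its $i$-th coefficient is $O(h^{-i})$. Writing $\nabla$ for the forward difference in $m$, and taking the supremum over $F$, we get
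$$
\sum_y|\nabla^iP^{2m}(x,y)|\le Ch^{-i},\qquad i\le3,\quad L/2\le m\le3L.
$$
Let $a_y(m)=\phi_k(m)P^{2m}(x,y)$ and $b_y=\sup_m|\nabla^2a_y(m)|$. Then
$$
\sum_yb_y\le\sum_{y,m}|\nabla^3a_y(m)|\le CL^{-3+3\varepsilon}.
$$

A nonnegative sequence with $|\nabla^2a|\le b$ satisfies the discrete Glaeser inequality
$$
(\nabla a(m))^2\le2b\max(a(m),a(m+1)).
$$
Indeed, if $\delta=a(m)-a(m+1)>0$, take $i=\lceil\delta/b\rceil$ in $0\le a(m+i)\le a(m)-i\delta+bi(i-1)/2$. The other sign is symmetric. From the form of the density of $U_k$ we now obtain
$$
\be(\cI_k\mid Y_{k-1}=x)\le36\sum_{y,m}\frac{(\nabla a_y(m))^2}{a_y(m)+a_y(m+1)}\le CL\sum_yb_y\le CL^{-2+3\varepsilon}.
$$
This proves (\ref{fisher}).

\medskip\noindent{\bf Step 2: one block.} Work conditionally on $Y$, drop the index $k$, and let $\mathcal W_2$ denote the quadratic Wasserstein distance between laws. Clearly $\mathcal W_2(X,M)\le C$. We claim that
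\begin{equation}
\mathcal W_2(X,T)\le C(\log L+L\cI^{1/2}).
\label{wass}
\end{equation}
By Theorem 1.2, $T$ is within $C\log L$ of $M+(M/3)^{1/2}Z$ in this distance. The latter variable is within $C$ of $(R+Z/\sqrt{12})^2$, where $R=(M+U)^{1/2}$.

The Fisher information of $R$ is at most $C(L\cI+1/L)$. If $f_s$ is the density of $R+s^{1/2}Z$, its quantiles move with velocity $-f_s'/(2f_s)$, and its Fisher information decreases in $s$ (cf.\ Otto and Villani \cite{OV}). So the monotone coupling of $R$ with a copy $R'$ of $R+Z/\sqrt{12}$ satisfies $\be(R'-R)^2\le C(L\cI+1/L)$. The monotone coupling minimizes every convex cost, so also $\be(R'-R)^4\le C$. Now (\ref{wass}) follows from $R'^2-R^2=2R(R'-R)+(R'-R)^2$ and $R^2\le2L+1$.

\medskip\noindent{\bf Step 3: the accumulated lag.} Let $(A_k)$ be either $(M_k)$ or $(T_k)$. Let $\Psi_k$ be the monotone map that carries the conditional law of $X_k$ to that of $A_k$. Then $(Y_k,\Psi_k(X_k))_{k\ge1}$ has the law of $(Y_k,A_k)_{k\ge1}$.

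The variables $\xi_k=X_k-\Psi_k(X_k)$ are martingale differences for the filtration of $(Y_k,X_k)$. By (\ref{fisher}) and (\ref{wass}), their conditional variances are at most $Ck^\varepsilon$. Moreover $\be|\xi_k|^p\le\be|X_k-A_k|^p\le C_pk^{p/8}$ for all $p\ge2$. The Burkholder--Rosenthal inequality and the Borel--Cantelli lemma show that a.s., for all large $k$ and all $m<k$,
\begin{equation}
\Big|\sum_{m<i\le k}\xi_i\Big|\le k^\varepsilon\big((k-m)^{1/2}+k^{1/8}\big).
\label{sums}
\end{equation}

We add a small restoring drift. Put $\delta_k=k^{-1/4-\varepsilon}$, $\Lambda_0=0$, and
$$
\tilde X_k=X_k-\delta_k\,{\rm sgn}\,\Lambda_{k-1},\qquad\Lambda_k=\sum_{i\le k}\big(\tilde X_i-\Psi_i(X_i)\big).
$$
Suppose that $\Lambda_k>0$, and let $m<k$ be the last index with $\Lambda_m\le0$. By (\ref{sums}),
$$
\Lambda_k\le k^\varepsilon\big((k-m)^{1/2}+k^{1/8}\big)-(k-m)\delta_k+2.
$$
The other sign is treated in the same way. Maximizing over $m$ gives $\Lambda_k=O(k^{1/4+3\varepsilon})$ a.s.

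Given $Y$ and $\tilde X_1,\ldots,\tilde X_{k-1}$, the density of $\tilde X_k$ is the positive density of $X_k$, shifted by at most $\delta_k$. The squared $L^2$ distance between the square roots of these densities is at most $\delta_k^2\cI_k/4$. By (\ref{fisher}), these bounds are a.s.\ summable. Under local absolute continuity, summability of the conditional squared Hellinger distances implies absolute continuity (the Kabanov--Liptser--Shiryaev criterion, see \cite{Sh}, Section VII.6). Thus, given $Y$, the law of $\tilde X$ is absolutely continuous with respect to the product law of $X$.

By Kolmogorov's zero-one law, applied conditionally on $Y$, the laws of $(Y_k,\tilde X_k)$ and $(Y_k,X_k)$ agree on the tail $\sigma$-field. By Goldstein's theorem \cite{Go}, two sequences with this property can be coupled so that they eventually coincide.

\medskip\noindent{\bf Step 4: the paths.} Perform Step 3 for both choices of $(A_k)$, and join the couplings along $(Y_k,X_k)$. We get copies of $(Y_k,M_k)$ and of $(Y_k,T_k)$ whose first coordinates eventually agree. The partial sums of their second coordinates differ by $O(k^{1/4+3\varepsilon})$. Sample a walk $S$ conditionally on the first copy, and $B$ conditionally on the second. The $k$-th block has duration $O(k^{1/4})$ and occurs at a time of order $k^{5/4}$. Hence a.s., for all large $n$,
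\begin{equation}
S_s=B(t)\qquad\hbox{for some}\quad s,t=n+O(n^{1/5+3\varepsilon}).
\label{lag}
\end{equation}
The Carne--Varopoulos inequality \cite{Ca} states that
$$
P^m(x,y)\le2(\pi(y)/\pi(x))^{1/2}\exp(-d(x,y)^2/(2m)).
$$
Together with (\ref{growth}) and the Borel--Cantelli lemma, it shows that $S$ and $B$ move by $O(n^{1/10+2\varepsilon})$ during the time intervals in (\ref{lag}). Since $\varepsilon$ is arbitrary, the theorem follows. \quad$\Box$

\medskip\noindent{\bf Proof of Theorem 3.2.} Let $\ell_k$ be rapidly increasing integers. Let $G_k$ be the lattice cube $\{-\ell_k^{10},\ldots,\ell_k^{10}\}^3$, with each edge replaced by a path of $\ell_k$ edges. Identify the center of $G_k$ with a corner of $G_{k-1}$, and let $o$ be the center of $G_1$. The degrees are at most $9$, and $V(r)\le Cr^4$.

Fix a large integer $a$, and put $\ell=\ell_k$, $L=\ell^2$ and $q=aL^2$. We let $k\to\infty$, with constants independent of $a$ and $k$. With probability $1-o(1)$, the argument below involves only $O(q^2L)=O(a^2\ell^{10})$ steps. The boundary of $G_k$ is at distance $\ell^{11}$ from its center, so we may treat $G_k$ as the whole subdivided lattice.

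Collapse $G_1,\ldots,G_{k-1}$ to the center of $G_k$. This does not increase distances. Let $\Theta$ be the total duration of the steps that $S$ and the embedded walk of $B$ make in the collapsed part. By transience, the number of visits to the center from $G_k$ has second moment $O(\ell^2)$. So $\be\Theta^2\le L^2$, provided that $\ell_k$ is large enough in terms of $\ell_1,\ldots,\ell_{k-1}$.

Lift both paths to the universal cover, which is a $6$-regular tree with edges of length $\ell$. Let $H_i$ and $H_i'$ be the times at which the lifts of $S$ and $B$ first reach distance $i\ell$ from the start, not counting the collapsed steps.

The times that $S$ takes between distinct branch points are i.i.d.\ and independent of the branch points visited. They have mean $L$ and fourth moment $O(L^4)$. At the branch points the distance from the start is a biased walk. Thus the increments $H_{i+1}-H_i$ are independent, with means between $L$ and $CL$ and fourth moments $O(L^4)$. An increment of $H'$ is distributed as a sum of $H_{i+1}-H_i$ independent copies of $\tau_1$. So the increments of $H'$ have the same properties and the same means, but
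\begin{equation}
{\rm Var}(H'_{i+1}-H'_i)={\rm Var}(H_{i+1}-H_i)+\tfrac23\be(H_{i+1}-H_i).
\label{var}
\end{equation}

Interpolate $S$ linearly. Let $\mathcal E$ be the event that the two paths stay within distance $\ell/2$ until the lift of $S$ reaches distance $(q^2+1)\ell$. Distinct lifts of a point are at least $2\ell$ apart. By continuity, on $\mathcal E$ the lifted paths also stay within distance $\ell/2$. Therefore, on $\mathcal E$,
\begin{equation}
|H_i-H_i'|\le H_{i+1}-H_{i-1}+\Theta,\qquad1\le i\le q^2.
\label{close}
\end{equation}

Let $Z\in\mathbb R^q$ have the centered variables $H_{bq}-H_{(b-1)q}$, $b=1,\ldots,q$, as its coordinates. Define $Z'$ likewise from $H'$. For the Euclidean norm we have
$$
\be|Z|^2\le Cq^2L^2,\qquad{\rm Var}\,|Z|^2\le Cq^3L^4,
$$
and the same bounds hold for $Z'$. By (\ref{var}), $\be|Z'|^2-\be|Z|^2\ge\frac23q^2L$. By (\ref{close}), $\be(|Z-Z'|^2;\mathcal E)\le CqL^2$. The Cauchy--Schwarz inequality now gives
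$$
\tfrac23q^2L\,\bp(\mathcal E)\le\be\big(\big||Z'|^2-|Z|^2\big|;\mathcal E\big)+Cq^{3/2}L^2\le C'q^{3/2}L^2.
$$
So $\bp(\mathcal E)\le Ca^{-1/2}+o(1)$ on the original graph.

With probability $1-o(1)$, the event $\mathcal E$ concerns only times up to $Ca^2L^5=Ca^2\ell^{10}$. Also, the oscillation of $B$ on $[n,n+1]$ is a.s.\ $O(\log n)$. Letting $k\to\infty$, we conclude that
$$
\bp\big(d(S_n,B(n))=o(n^{1/10})\big)\le Ca^{-1/2}.
$$
As $a$ is arbitrary, this probability is zero. \quad$\Box$

\medskip\noindent{\bf Proof of Theorem 3.3.} Let $d_w=\log5/\log2$. For the upper bound use (\ref{lag}), and replace the Carne--Varopoulos inequality by the estimate
$$
P^m(x,y)\le C\exp\big(-c\,(d(x,y)^{d_w}/m)^{1/(d_w-1)}\big)
$$
of Jones \cite{Jo}. This gives the exponent $1/(5d_w)$.

For the lower bound put $\ell=2^k$ and $L=5^k$. The graph is a union of triangular pieces of side $\ell$, and each of their corners belongs to exactly two pieces. It is covered by the graph in which copies of one piece are joined, two at each corner, in a tree-like way. Distinct lifts of a point are again at least $2\ell$ apart.

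The times that the walk takes between distinct corners are i.i.d., and by symmetry they are independent of the corners visited. They are distributed as the $k$-th generation of a branching process whose offspring law has mean $5$ and all moments (cf.\ Barlow and Perkins \cite{BP}). So they have mean $L$ and fourth moment $O(L^4)$. In the cover, consider the number of pieces that separate the current corner from the start. When positive, it changes by $1$, $0$ or $-1$ with probabilities $1/2$, $1/4$ and $1/4$.

Let $H_i$ and $H_i'$ be the times at which this number first equals $i$. The proof of Theorem 3.2 now applies with $\Theta=0$. It excludes an error $o(\ell)$ up to times of order $L^5$, and $\ell=(L^5)^{1/(5d_w)}$. \quad$\Box$

\end{document}
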